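# Rational maps with degree growth of non-integer order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rational maps $(\lambda,z,w)\mapsto(\lambda^m,\ \lambda(z^p+z^{-q}),\ w^m+z)$, which are built from singular perturbations of $z^p$. For suitable $p,q,m$ we prove that the second degree of the $n$-th iterate grows like $n^\theta\delta^n$, where $\theta$ can be any rational number in $(0,1)$ and can also be transcendental. Thus the polynomial factor in the degree growth of a rational map need not have an integer exponent. We also give a birational example with exponent $1/2$. Finally, another singular perturbation provides an endomorphism of $\mathbb P^2$ over $\mathbb Q(\lambda)$ and a rational point whose canonical height is transcendental.

## 1. Introduction

Let $f$ be a dominant rational self-map of a smooth complex projective variety $X$ of dimension $N$, and let $H$ be an ample divisor. For $0\le k\le N$, the $k$-th degree of $f$ is
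$$\deg_k(f)=(\pi_2^*H)^k\cdot(\pi_1^*H)^{N-k},$$
where $\pi_1,\pi_2$ are the projections from a resolution of the graph of $f$. On $\mathbb P^N$ this is the degree of the preimage of a generic linear subspace of codimension $k$.

We write $A_n\asymp B_n$ if $A_n/B_n$ stays between two positive constants for large $n$. Up to $\asymp$, the sequence $\deg_k(f^n)$ depends neither on $H$ nor on the birational model, and the dynamical degree $\delta_k=\lim\deg_k(f^n)^{1/n}$ exists (see [DS], [Da]). The next invariant of the growth is the exponent
$$\ell_k(f)=\inf\{\ell\ge0:\ \deg_k(f^n)=O(n^\ell\delta_k^n)\}.$$

A basic question is whether this exponent is always an integer or, more strongly, whether
$$\deg_k(f^n)\asymp n^{\ell}\,\delta_k^n\quad\text{for some integer }\ell\ge0. \tag{1}$$
For morphisms, (1) follows from the Jordan form of the action on cohomology. It also holds for birational maps of surfaces [DiF], for polynomial maps of $\mathbb C^2$ [FJ], and for monomial maps in every dimension and codimension [FW], [Li]. Silverman [Si] conjectured that $\ell_1(f)$ is an integer for every dominant rational self-map of $\mathbb P^N$. The main general result is due to Boucksom, Favre and Jonsson for surfaces, and to Dang and Favre in any dimension.

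**Theorem 1.1** ([BFJ], [DaF]). *If $\delta_1^2>\delta_2$, then $\deg_1(f^n)=C\delta_1^n+O(\delta^n)$ for some $C>0$ and $\delta<\delta_1$.*

Degree sequences can be irregular in other ways. They need not satisfy a linear recurrence [HP], and $\delta_1$ can be transcendental [BDJ], [BDJK]. To our knowledge, however, no map violating (1) was known for any $k$. The main goal of this paper is to show that (1) fails for every $N$ and $k$ with $2\le k\le N-1$.

The construction comes from one-dimensional dynamics. McMullen [McM] introduced the singular perturbations $z^p+\mu/z^q$, whose Julia sets can be Cantor sets of circles. Canela [Ca1], [Ca2] used singular perturbations of Blaschke products to obtain Fatou components of arbitrarily large finite connectivity for a single map (see also [CJP]). He labels the iterated preimages of a central annulus by words in two letters, which record the visits to an inner and an outer annulus [Ca2, Proposition 3.3 and Lemma 3.5]. The map has different degrees on these two annuli, and the degrees multiply along a word. In this way a map of fixed degree produces an unbounded quantity.

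We apply this labelling to the maps
$$R_\lambda(z)=\lambda\,(z^p+z^{-q}),$$
of degree $d=p+q$. For $p\geq 2$ they are linearly conjugate to McMullen's maps, with $\mu^{p-1}=\lambda^d$. The unbounded quantity will be the order of a pole instead of a connectivity.

We also let the parameter move, by $\lambda\mapsto\lambda^m$. Each passage of a backward orbit through the outer annulus then multiplies a normalized pole order by about $m/p$, and it is taken by a proportion $p/d$ of the preimages. The competition between these two rates determines the exponent.

**Theorem A.** *Let $p,q,m$ be positive integers with $\max(p,q)\le m<d=p+q$, and let*
$$f(\lambda,z,w)=\big(\lambda^m,\ \lambda(z^p+z^{-q}),\ w^m+z\big). \tag{2}$$
*Then the following hold.*

a) *If $m>p$, then*
$$\deg_2(f^n)\asymp n^{\theta}(dm)^n,\qquad\text{where}\quad\theta=\frac{\log(m/p)}{\log(d/p)}\in(0,1).$$

b) *If $m=p$, then $\deg_2(f^n)\asymp(\log n)\,(dm)^n$.*

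For instance, the map $(\lambda^2,\ \lambda(z+z^{-2}),\ w^2+z)$ satisfies
$$\deg_2(f^n)\asymp n^{\log2/\log3}\,6^n,$$
and this exponent is transcendental by the Gelfond–Schneider theorem. The local degrees $p=3$, $q=2$ of [Ca2], with $m=4$, give $\theta=\log(4/3)/\log(5/3)$.

The maps (2) are not invertible. A similar labelling shows that (1) also fails in the Cremona group.

**Theorem B.** *The quadratic birational map*
$$g(\lambda,x,y,w)=\big(\lambda,\ y,\ y(y-x-\lambda),\ yw\big)$$
*satisfies $\deg_2(g^n)\asymp\sqrt n\;2^n$.*

Taking products, we reach the other dimensions and codimensions.

**Corollary 1.2.**

a) *Let $2\le k\le N-1$. Every rational number in $(0,1)$, and every $\theta$ as in Theorem A, equals $\ell_k(F)$ for some dominant rational self-map $F$ of $\mathbb P^N$.*

b) *Let $2\le k\le N-2$. There is a birational self-map $F$ of $\mathbb P^N$ with $\ell_k(F)=1/2$.*

For $k=0$ and $k=N$ the estimate (1) is trivial, and for birational maps $\deg_{N-1}(F)=\deg_1(F^{-1})$. So only the case $k=1$ of the question remains. We do not settle that case, and in particular we do not settle Silverman's conjecture.

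For curves, a singular perturbation does produce a different irregularity, in the leading coefficient of the growth. Given $P\in\mathbb P^N(\mathbb C(\lambda))$, let $h(P)$ be the degree of the corresponding map $\mathbb P^1\to\mathbb P^N$. If $\varphi$ is an endomorphism of $\mathbb P^N$ of degree $D\ge2$ over $\mathbb C(\lambda)$, the canonical height of Call and Silverman [CS] is $\hat h_\varphi(P)=\lim D^{-n}h(\varphi^n(P))$.

Over function fields, Néron–Tate heights are rational, and one may ask whether all canonical heights are rational, or at least algebraic. Chatzidakis and Hrushovski [CH] obtained algebraicity for sufficiently general points of many systems. On $\mathbb P^1$, DeMarco and Ghioca [DG] found irrational *local* heights at points of a completion of the function field, and DeMarco and Mavraki [DM] proved rationality for totally Fatou points. See [HK] for Hénon maps. We know of no earlier irrational global value in characteristic zero.

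**Theorem C.** *The singular perturbation*
$$\varphi(x,y)=\Big(x-1+\frac{\lambda y}{x^2+\lambda},\ \ y+1+\frac{\lambda^2(y^3+1)}{x^2+\lambda}\Big)$$
*of a translation extends to an endomorphism of $\mathbb P^2$ of degree $3$ over $\mathbb Q(\lambda)$. The point $P=(0,1)$ has transcendental canonical height*
$$\hat h_\varphi(P)=1-\sum_{s\ge0}3^{-2^s}.$$

The rationality question on $\mathbb P^1$ is not decided by this example.

In Section 2 we reduce the computation of degrees to counting poles on curves. In Section 3 we label the backward orbits of the maps $R_\lambda$ and estimate the poles that they carry. In Section 4 we prove the three theorems and the corollary.

## 2. Preliminaries on degrees and poles

The aim of this section is to express degrees in a form which can be computed one branch at a time. The following result lets us choose the model.

**Theorem 2.1** ([DS], [Da]). *Let $\pi:X'\dashrightarrow X$ be a birational map between smooth projective varieties, each with a fixed ample divisor. There is $C>0$ such that*
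$$C^{-1}\deg_k(f)\le\deg_k(\pi^{-1}f\pi)\le C\deg_k(f)$$
*for all $k$ and all dominant rational self-maps $f$ of $X$.*

From now on we compute degrees on $X=(\mathbb P^1)^N$, with coordinates $x_1,\dots,x_N$. We take $H=H_1+\dots+H_N$, where $H_i$ is a fibre of $x_i$. Let $L=\mathbb C(x_1,\dots,x_N)$. For $\phi_1,\dots,\phi_N\in L$ we define the *bracket*
$$[\phi_1,\dots,\phi_N]=[L:\mathbb C(\phi_1,\dots,\phi_N)]$$
if the $\phi_i$ are algebraically independent, and we set it equal to $0$ otherwise. It depends only on the field that the $\phi_i$ generate.

**Lemma 2.2.** *If $f=(f_1,\dots,f_N)$, then*
$$\deg_k(f)=k!\,(N-k)!\sum_{|I|=k,\ |J|=N-k}\big[(f_i)_{i\in I},(x_j)_{j\in J}\big].$$

*Proof.* Since $H_i^2=0$, we have $H^k=k!\sum_{|I|=k}\prod_{i\in I}H_i$. On a resolution of the graph, all the $f_i$ and $x_j$ are morphisms to $\mathbb P^1$. The intersection number of the fibres of $N$ such morphisms is the degree of the induced map to $(\mathbb P^1)^N$, which is their bracket. ∎

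For a product of two maps, a bracket vanishes unless it takes from each factor as many functions as the dimension of that factor. In that case it is the product of two brackets. Hence
$$\deg_k\big((f\times f')^n\big)\asymp\sum_{i+j=k}\deg_i(f^n)\deg_j(f'^{\,n}). \tag{3}$$

We compute brackets with two non-archimedean absolute values. Given a field $K$ and an indeterminate $\lambda$, let $\Omega_0$ and $\Omega_\infty$ be algebraic closures of $K((\lambda))$ and $K((1/\lambda))$. Their absolute values are trivial on $K$. We normalize them by $\log|\lambda|=-1$ on $\Omega_0$ and $\log|\lambda|=1$ on $\Omega_\infty$. We write $x^+=\max(x,0)$.

**Lemma 2.3.** *Fix $\phi_1,\dots,\phi_{N-1}\in L$. Put $K=\mathbb C(\phi_1,\dots,\phi_{N-1})$ and $\nu(\psi)=[\phi_1,\dots,\phi_{N-1},\psi]$.*

a) *Both $\nu(\psi+\psi')$ and $\nu(\psi\psi')$ are at most $\nu(\psi)+\nu(\psi')$. Moreover, $\nu(\psi^s)=|s|\,\nu(\psi)$ for $\psi\ne0$ and $s\in\mathbb Z$.*

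b) *Suppose that $\lambda\in L$, that $L$ is finite over $K(\lambda)$, and that $\psi$ is integral over $K[\lambda,\lambda^{-1}]$. Then*
$$\nu(\psi)=\sum_{v\in\{0,\infty\}}\ \sum_{\sigma:L\to\Omega_v}\log^+|\sigma\psi|,$$
*where $\sigma$ runs over the embeddings which fix $K(\lambda)$. If $\psi$ is integral over $K[\lambda]$, the terms with $v=0$ vanish.*

*Proof.* If the $\phi_i$ are algebraically dependent, then $\nu=0$ and b) does not apply. Otherwise $L$ is a function field in one variable over $K$, and $\nu(\psi)$ is the degree over $K$ of the divisor of poles of $\psi$. This gives a).

In b), integrality implies that all poles of $\psi$ lie over $\lambda=0$ or $\lambda=\infty$, and only over $\infty$ in the last case. A place $\mathfrak p$ over $v$ with ramification index $e$ and residue degree $e'$ is induced by exactly $ee'$ embeddings into $\Omega_v$. Each of them satisfies $\log|\sigma\psi|=-\operatorname{ord}_{\mathfrak p}(\psi)/e$. Summing over the places gives the formula. ∎

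## 3. Annular dynamics of the backward orbits

In this section $f$ is the map (2), with $\max(p,q)\le m<d$. We write $f^j=(\lambda_j,z_j,w_j)$, so that
$$\lambda_j=\lambda^{m^j},\qquad z_{j+1}=R_{\lambda_j}(z_j),\qquad w_{j+1}=w_j^m+z_j.$$
Our aim is to estimate
$$D_n=[z_n,w,w_n],$$
which will be the dominant term of $\deg_2(f^n)$. We first locate the preimages of a point (Lemma 3.1). Then we label the backward orbits (Proposition 3.3) and read the pole of $w_n$ from the label (Lemma 3.4). Finally we average over all labels (Proposition 3.5).

**Lemma 3.1.** *Let $\Omega$ be an algebraically closed non-archimedean field, let $\mu\in\Omega^*$ and let $\zeta'\in\Omega$. Count the $d$ solutions of $R_\mu(\zeta)=\zeta'$ with multiplicity.*

- *If $|\zeta'|\le|\mu|$, all of them satisfy $|\zeta|=1$.*
- *If $|\zeta'|>|\mu|$, then $p$ of them satisfy $|\zeta|^p=|\zeta'/\mu|$, and the other $q$ satisfy $|\zeta|^{-q}=|\zeta'/\mu|$.*

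*Proof.* The solutions are the roots of $T^d-(\zeta'/\mu)T^q+1$. In the first case the Newton polygon is horizontal. In the second it has one break, at the monomial $T^q$, and its two sides have lengths $q$ and $p$. ∎

The circle $|\zeta|=1$ contains the zeros of $R_\mu$ and plays the role of the central annulus of [Ca2]. The regions $|\zeta|>1$ and $|\zeta|<1$ play the roles of the outer and the inner annulus. This non-archimedean reading of annular dynamics is well known (see [FR], and [Bi] for a moving parameter).

Fix $n\ge1$. Let $L=\mathbb C(\lambda,z,w)$, $K=\mathbb C(z_n,w)$ and $L_j=\mathbb C(\lambda,z_j,w)$. Then
$$K(\lambda)=L_n\subset L_{n-1}\subset\dots\subset L_0=L.$$
Each extension has degree $d$, and the minimal polynomial of $z_j$ over $L_{j+1}$ is
$$T^d-(z_{j+1}/\lambda_j)\,T^q+1. \tag{4}$$
Thus an embedding $\sigma:L\to\Omega_v$ over $K(\lambda)$ is the same as a backward orbit $\sigma z_n,\sigma z_{n-1},\dots,\sigma z_0$ of the point $z_n\in K$. By separability there are exactly $d$ choices at each step.

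**Lemma 3.2.** *We have $D_n=\sum_{\sigma:L\to\Omega_0}\log^+|\sigma w_n|$.*

*Proof.* By (4) and descending induction, $z_{n-1},\dots,z_0$ are integral over $K[\lambda,\lambda^{-1}]$. So is $w_n$, which is a polynomial in them and in $w$. Hence Lemma 2.3 b) applies.

In $\Omega_\infty$ we have $|z_n|=1$ and $|\lambda_j|>1$. By Lemma 3.1 and descending induction, $|\sigma z_j|=1$ for all $j$. Therefore $|\sigma w_n|\le1$, and $v=\infty$ does not contribute. ∎

We now work in $\Omega_0$ and give its $d^n$ embeddings equal probability. This amounts to choosing each successive preimage uniformly among the $d$ possibilities. We use the normalized sizes
$$\xi_j=m^{-j}\log|\sigma z_j|,\qquad \eta_j=m^{1-j}\log^+|\sigma w_j|.$$
Since $z_n,w\in K$, we have $\xi_n=0$ and $\eta_0=0$. Lemma 3.2 becomes
$$D_n=d^n\,m^{n-1}\,\mathbb E[\eta_n]. \tag{5}$$

Define the *levels* $0=a_0<a_1<a_2<\cdots$ by $a_{s+1}=(ma_s+1)/p$. Explicitly,
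$$a_s=\frac1p\sum_{i=0}^{s-1}\Big(\frac mp\Big)^i. \tag{6}$$
For $0\le i\le n$, we give the $i$-th point of the backward orbit the label
$$\omega_i=s\ \text{ if }\ \xi_{n-i}=a_s,\qquad\qquad \omega_i=*\ \text{ if }\ \xi_{n-i}\le-1/q.$$
The next proposition shows that the label $s$ counts consecutive visits to the outer annulus, while $*$ marks a visit to the inner one. Put $\rho=p/d$.

**Proposition 3.3.** *Every $\omega_i$ is defined. The sequence $\omega_0,\dots,\omega_n$ is a Markov chain starting at $0$, with the following transitions.*

- *From $s$ it goes to $s+1$ with probability $\rho$, and to $*$ with probability $1-\rho$.*
- *From $*$ it goes to $0$.*

*Proof.* We have $\omega_0=0$. Suppose that $\sigma z_n,\dots,\sigma z_{j+1}$ have been chosen. Then
$$\log|\sigma z_{j+1}/\lambda_j|=m^j\,Y,\qquad\text{where }Y=m\xi_{j+1}+1.$$
If $\xi_{j+1}=a_s$, then $Y\ge1$. By Lemma 3.1, $p$ of the preimages have $\xi_j=Y/p=a_{s+1}$, and the other $q$ have $\xi_j=-Y/q\le-1/q$.

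If $\xi_{j+1}\le-1/q$, then $Y\le1-m/q\le0$, and all $d$ preimages have $\xi_j=0$. ∎

The third coordinate of $f$ records the highest level of the orbit. Let $M$ be the largest integer among the labels $\omega_0,\dots,\omega_n$.

**Lemma 3.4.** *We have $\eta_n\le a_M$. Equality holds if $M\ge1$ and the label $M$ occurs exactly once.*

*Proof.* Apply the ultrametric inequality to $w_{j+1}=w_j^m+z_j$. It gives
$$\eta_{j+1}\le\max(\eta_j,\xi_j^+),$$
with equality whenever $\eta_j\ne\xi_j^+$. Since $\eta_0=0$, the inequality $\eta_n\le a_M$ follows.

Under the extra hypothesis there is a single index $j<n$ with $\xi_j=a_M$, and $\xi_{j'}^+<a_M$ for all $j'\ne j$. Then $\eta_j<a_M$, so $\eta_{j+1}=a_M$. The case of equality then gives $\eta_{j+1}=\eta_{j+2}=\dots=\eta_n$. ∎

It remains to estimate the longest run of outer visits. Its logarithmic length is the classical phenomenon of [ER], and the resulting power law is of the type found by Kesten [Kes] for random affine recursions. We give a direct proof.

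**Proposition 3.5.** *If $m>p$, then $\mathbb E[\eta_n]\asymp n^\theta$. If $m=p$, then $\mathbb E[\eta_n]\asymp\log n$.*

*Proof.* Let $\kappa\ge1$ be the least integer with $n\rho^\kappa\le1/4$. Then
$$\rho/4<n\rho^\kappa\le1/4,$$
so $(d/p)^\kappa\asymp n$. By (6), $a_\kappa\asymp(m/p)^\kappa\asymp n^\theta$ if $m>p$, and $a_\kappa=\kappa/p\asymp\log n$ if $m=p$. It is therefore enough to prove that $\mathbb E[\eta_n]\asymp a_\kappa$.

*Upper bound.* To reach a level $s\ge1$, the chain must make $s$ consecutive upward steps, starting at one of at most $n$ times. Hence $\mathbb P(M\ge s)\le n\rho^s$. By (6),
$$a_{\kappa+i}-a_{\kappa+i-1}\le(m/p)^i\,a_\kappa\qquad(i\ge1).$$
Using Lemma 3.4 and $\rho m/p=m/d$, we get
$$\mathbb E[\eta_n]\le\sum_{s\ge1}(a_s-a_{s-1})\,\mathbb P(M\ge s)\le a_\kappa+a_\kappa\,n\rho^\kappa\sum_{i\ge1}\Big(\frac md\Big)^i.$$
This is $O(a_\kappa)$ because $m<d$.

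*Lower bound.* Let $V$ be the number of indices $i\le n$ with $\omega_i=\kappa$. If $V=1$, exactly one run of upward steps reaches the level $\kappa$, and the labels increase strictly along that run. So $M\ge\kappa$ and $M$ occurs exactly once. By Lemma 3.4,
$$\mathbb E[\eta_n]\ge a_\kappa\,\mathbb P(V=1).$$

From any state, the chain visits $0$ in one of the next two steps with probability at least $1-\rho$. Thus $\mathbb P(\omega_{i+1}=0)+\mathbb P(\omega_{i+2}=0)\ge1-\rho$. Recall also that $\omega_0=0$. For large $n$ we have $\kappa\le n/2$, and so
$$\mathbb E[V]=\rho^\kappa\sum_{i=0}^{n-\kappa}\mathbb P(\omega_i=0)\ \ge\ \rho^\kappa(1-\rho)\frac{n-\kappa}2\ \ge\ \frac{\rho(1-\rho)}{16}.$$

Suppose that $\omega_i=\kappa$ and $i'>i$. To have $\omega_{i'}=\kappa$, the chain must be at $0$ at the time $i'-\kappa>i$ and then make $\kappa$ upward steps. This has conditional probability at most $\rho^\kappa$. Therefore
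$$\mathbb E[V(V-1)]\le2n\rho^\kappa\,\mathbb E[V]\le\tfrac12\,\mathbb E[V].$$
Since $\mathbf 1_{\{V=1\}}\ge V-V(V-1)$, we conclude that $\mathbb P(V=1)\ge\rho(1-\rho)/32$. ∎

**Remark 3.6.** Formula (5) can be checked by hand for $(p,q,m)=(1,2,2)$ and $n=2$. The labels $(\omega_1,\omega_2)=(1,2),\ (1,*),\ (*,0)$ have probabilities $1/9,\ 2/9,\ 6/9$ and give $\eta_2=3,\ 1,\ 0$. So (5) gives $D_2=10$.

Directly, fixing $w$ and $w_2=c$ gives $z_1=c-(w^2+z)^2$ and $\lambda=z_1z^2/(z^3+1)$. Then $z_2=z^4(z_1^3+1)/(z^3+1)^2$, which has degree $10$ in $z$.

## 4. Degree growth: proof of Theorems A, B and C

We begin with Theorem A. After Section 3, it only remains to bound the other brackets in Lemma 2.2.

*Proof of Theorem A.* Write $\deg_\lambda,\deg_z,\deg_w$ for the degree of a rational function in one variable. Each of these is its bracket with the other two variables. We have
$$\deg_\lambda\lambda_n=\deg_ww_n=m^n,\qquad\deg_zz_n=d^n.$$
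By Lemma 2.3 a),
$$\deg_\lambda z_{j+1}\le d\deg_\lambda z_j+m^j,\qquad \deg_uw_{j+1}\le m\deg_uw_j+\deg_uz_j\quad(u=\lambda,z).$$
Since $m<d$, all partial degrees of $\lambda_n,z_n,w_n$ are $O(d^n)$. In particular,
$$\deg_1(f^n)\asymp d^n,\qquad\deg_3(f^n)\asymp(dm^2)^n, \tag{7}$$
where the second estimate holds because $f$ has topological degree $dm^2$.

Lemma 2.2 expresses $\deg_2(f^n)/2$ as a sum of nine brackets. The brackets $[\lambda_n,z_n,\lambda]$, $[\lambda_n,z_n,z]$ and $[\lambda_n,w_n,\lambda]$ vanish. By multiplicativity of degrees in towers of fields, five of the others are
$$[\lambda_n,z_n,w]=[z_n,w_n,\lambda]=m^nd^n,\qquad[\lambda_n,w_n,z]=m^{2n},$$
$$[\lambda_n,w_n,w]=m^n\deg_zw_n,\qquad[z_n,w_n,z]=m^n\deg_\lambda z_n.$$
All five are $O((dm)^n)$. The ninth bracket is $D_n$. By (5),
$$\deg_2(f^n)=(dm)^n\Big(\frac2m\,\mathbb E[\eta_n]+O(1)\Big),$$
and Proposition 3.5 gives both statements. ∎

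We turn to the map $g$ of Theorem B. It is birational, with inverse $(\lambda,x,y,w)\mapsto(\lambda,\ x-\lambda-y/x,\ x,\ w/x)$. Put
$$u_0=x,\qquad u_1=y,\qquad u_{j+1}=u_j(u_j-u_{j-1}-\lambda),\qquad\Pi_n=u_1\cdots u_n.$$
Then $g^n=(\lambda,u_n,u_{n+1},w\Pi_n)$.

Brackets of three functions are now taken in $L=\mathbb C(\lambda,x,y)$. They are invariant under the shift $u_j\mapsto u_{j+1}$, which is an automorphism of $L$ fixing $\lambda$. In place of backward orbits, we label the orbits with both ends prescribed.

**Proposition 4.1.** *For $i<j<l$ we have*
$$[\lambda,u_i,u_j]=2^{j-i-1},\qquad[u_i,u_j,u_l]\le2^{l-i-1}.$$
*Moreover, $E_r:=[u_0,u_{r+1},\Pi_r]$ satisfies $E_r\asymp\sqrt r\;2^r$.*

*Proof.* The polynomial $u_{r+1}\in\mathbb C[\lambda,x,y]$ is monic of degree $2^r$ in $y$. Together with shift invariance, this gives the first equality.

Fix $r\geq1$ and let $K=\mathbb C(u_0,u_{r+1})$. The same fact shows that $y$, and hence every $u_j$, is integral over $K[\lambda]$. So only $\Omega_\infty$ contributes in Lemma 2.3 b).

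*The labels.* The $2^r$ embeddings $L\to\Omega_\infty$ over $K(\lambda)$ correspond to the solutions $(u_1,\dots,u_r)$ of the recurrence with the given ends $u_0,u_{r+1}\in K$. With $t=1/\lambda$ and $U_j=tu_j$, the recurrence reads
$$U_j(U_j-U_{j-1}-1)=t\,U_{j+1}\qquad(1\le j\le r). \tag{8}$$
Each word $\varepsilon\in\{0,1\}^r$ gives a solution $(c_j)$ modulo $t$, namely
$$c_0=0,\qquad c_j=\varepsilon_j(c_{j-1}+1).$$
These solutions are distinct. The Jacobian matrix modulo $t$ is triangular, with diagonal entries $\pm(c_{j-1}+1)\ne0$. By Hensel's lemma each solution lifts to $K[[t]]$, and so we obtain all $2^r$ embeddings.

If $\varepsilon_j=1$, then $U_j$ is a unit, so $\log|u_j|=1$. If $\varepsilon_j=0$, then $U_j-U_{j-1}-1$ is a unit, and (8) gives $\log|u_j|=\log|u_{j+1}|-1$. Since $\log|u_{r+1}|=0$, we always have $\log|u_j|\le1$. Lemma 2.3 b) gives $[u_0,u_{r+1},u_j]\le2^r$ for $1\le j\le r$, and the second claim follows by shifting.

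*The average.* Choose the word uniformly at random and put $X_i=\log|u_{r+1-i}|$. Then $X_0=0$, and $X_i$ equals $1$ or $X_{i-1}-1$ according to independent fair coin tosses. By Lemma 2.3 b),
$$E_r=2^r\,\mathbb E[S^+],\qquad\text{where }S=X_1+\dots+X_r.$$
We have $X_i\le1$ and $\mathbb P(X_i\le-s)\le2^{-s}$. So the fourth moments of the $X_i$ are uniformly bounded.

Let $A_i=2-X_{i-1}\ge1$. Then $2X_i-X_{i-1}=\pm A_i$, with a fair sign which is independent of the past. Hence $Z_i=\sum_{j=1}^i(2X_j-X_{j-1})$ is a martingale of mean zero, and
$$Z_r=S+X_r,\qquad\mathbb E[Z_r^2]=\sum_{i=1}^r\mathbb E[A_i^2]\asymp r.$$
By the Cauchy–Schwarz inequality,
$$\mathbb E[Z_i^4]=\mathbb E[Z_{i-1}^4]+6\,\mathbb E[Z_{i-1}^2A_i^2]+\mathbb E[A_i^4]\le\Big(\mathbb E[Z_{i-1}^4]^{1/2}+3\,\mathbb E[A_i^4]^{1/2}\Big)^2.$$
Therefore $\mathbb E[Z_r^4]=O(r^2)$. Hölder's inequality gives
$$\frac{\mathbb E[Z_r^2]^{3/2}}{\mathbb E[Z_r^4]^{1/2}}\le\mathbb E|Z_r|\le\mathbb E[Z_r^2]^{1/2},$$
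so $\mathbb E|Z_r|\asymp\sqrt r$. Finally,
$$\mathbb E[S^+]=\mathbb E[Z_r^+]+O(1)=\tfrac12\,\mathbb E|Z_r|+O(1)\asymp\sqrt r.\qquad∎$$

*Proof of Theorem B.* Let $n\ge3$. By Lemma 2.2, each $\deg_k(g^n)$ is a constant multiple of a sum of brackets. Their entries are $k$ of the functions $\lambda,u_n,u_{n+1},w\Pi_n$ and $4-k$ of the functions $\lambda,u_0,u_1,w$.

A bracket containing neither $w$ nor $w\Pi_n$ vanishes. A bracket containing exactly one of them equals the bracket in $L$ of its other three entries. This is at most $2^n$ by Proposition 4.1.

A bracket containing both equals $[A,B,\Pi_n]$, where $A,B\in\{\lambda,u_0,u_1,u_n,u_{n+1}\}$ are its other two entries. Suppose first that one of $A,B$ is $\lambda$, or that $\{A,B\}$ is $\{u_0,u_1\}$ or $\{u_n,u_{n+1}\}$. By Lemma 2.3 a),
$$[A,B,\Pi_n]\le\sum_{j=1}^n[A,B,u_j].$$
Proposition 4.1 bounds the right-hand side by a geometric sum, which is $O(2^n)$.

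The remaining case is $A=u_i$, $B=u_l$ with $i\in\{0,1\}$ and $l\in\{n,n+1\}$. It occurs only for $k=2$. Removing from $\Pi_n$ any factors $u_i$ or $u_l$ does not change the field generated by the three entries. After a shift, the bracket is $E_{l-i-1}$. Therefore
$$\deg_2(g^n)=4(E_n+2E_{n-1}+E_{n-2})+O(2^n)\asymp\sqrt n\;2^n.$$
We have also shown that
$$\deg_k(g^n)=O(2^n)\qquad\text{for }k\ne2. \tag{9}$$
∎

*Proof of Corollary 1.2.* Let $0<\alpha<\beta$ be integers. Choose a positive integer $c$ with $(c+1)^\beta\le2c^\beta$, and set
$$p=c^\beta,\qquad d=(c+1)^\beta,\qquad q=d-p,\qquad m=(c+1)^\alpha c^{\beta-\alpha}.$$
Then $q\le p<m<d$ and $\theta=\alpha/\beta$. So every rational number in $(0,1)$ occurs in Theorem A.

Now take any $f$ as in Theorem A a), and let $F$ be the product of $f$ with $N-3$ copies of $u\mapsto u^m$. By (3),
$$\deg_k(F^n)\asymp\sum_i\deg_i(f^n)\,m^{(k-i)n},$$
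where $0\le i\le3$ and $0\le k-i\le N-3$. The index $i=2$ occurs because $2\le k\le N-1$. By (7) and $m<d$, the other terms are $O((dm^{k-1})^n)$. Hence
$$\deg_k(F^n)\asymp n^\theta(dm^{k-1})^n.$$

For b), let $F$ be the product of $g$ with the identity of $(\mathbb P^1)^{N-4}$. By (3), (9) and Theorem B, $\deg_k(F^n)\asymp\sqrt n\,2^n$ for $2\le k\le N-2$.

Theorem 2.1 transfers both estimates to $\mathbb P^N$. ∎

We finish with Theorem C. As in [DG], the height is read from the times at which the orbit meets the locus where the family degenerates. Here the unperturbed translation carries the orbit to the pole, and the perturbation sends it back to a distance which doubles the length of the next trip.

*Proof of Theorem C.* Put $Q=X^2+\lambda Z^2$. In the coordinates $x=X/Z$, $y=Y/Z$, the map $\varphi$ is given by
$$\Phi=\big((X-Z)Q+\lambda YZ^2,\ \ (Y+Z)Q+\lambda^2(Y^3+Z^3),\ \ ZQ\big).$$

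We first check that for each $\lambda\in\mathbb C^*$ these forms have no common zero in $\mathbb P^2$. At a common zero with $Z=0$, the first form gives $X=0$, and then the second gives $Y=0$. At a common zero with $Z\ne0$, the third form gives $Q=0$ and the first gives $Y=0$. The second form then equals $\lambda^2Z^3\ne0$. Thus $\varphi$ is an endomorphism of degree $3$.

Define triples of polynomials in $\lambda$ by
$$P_0=(0,1,1),\qquad P_{n+1}=\lambda^{-\tau_n}\Phi(P_n),$$
where $\lambda^{\tau_n}$ is the largest power of $\lambda$ dividing all three entries of $\Phi(P_n)$. By the previous paragraph and induction, the entries of $P_n=(X_n,Y_n,Z_n)$ have no common zero. So $h_n=h(\varphi^n(P))$ is their maximal degree.

*The orbit at $\lambda=0$.* Write $\varphi^n(P)=(x_n,y_n)$. We claim that $x_n,y_n\in\mathbb Q[[\lambda]]$ and
$$x_n(0)=2^s-(n+1),\qquad y_n(0)=n+1,$$
where $2^s$ is the least power of $2$ with $2^s\ge n+1$. This holds for $n=0$. Assume that it holds for $n$.

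- If $n+1$ is not a power of $2$, then $x_n^2+\lambda$ is a unit. Both perturbation terms vanish at $\lambda=0$. So $x_{n+1}(0)=x_n(0)-1$ and $y_{n+1}(0)=n+2$.
- If $n+1=2^s$, then $x_n^2+\lambda=\lambda(1+O(\lambda))$. So $x_{n+1}$ and $y_{n+1}$ are again power series, with $x_{n+1}(0)=y_n(0)-1=2^{s+1}-(n+2)$ and $y_{n+1}(0)=n+2$.

This proves the claim. It implies that $Z_n(0)\neq0$ for every $n$. Since $\lambda^{\tau_n}Z_{n+1}=Z_n^3(x_n^2+\lambda)$, we get $\tau_n=1$ if $n+1$ is a power of $2$, and $\tau_n=0$ otherwise.

*The degrees.* We have $P_1=(0,\,2+2\lambda,\,1)$. Suppose that $Y_n$ has strictly larger degree than $X_n$ and $Z_n$, as it does for $n=1$. Then the second entry of $\Phi(P_n)$ has degree $3h_n+2$, coming from the term $\lambda^2Y_n^3$. The other two entries have degree at most $3h_n-1$. So the hypothesis persists, and
$$h_{n+1}=3h_n+2-\tau_n.$$
This also holds for $n=0$, since $h_0=0$ and $h_1=\tau_0=1$. Consequently,
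$$\hat h_\varphi(P)=\sum_{n\ge0}\frac{2-\tau_n}{3^{n+1}}=1-\sum_{s\ge0}3^{-2^s}.$$
By Kempner's theorem [Kem], $\sum_{s\ge0}b^{-2^s}$ is transcendental for every integer $b\ge2$. ∎
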